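\documentclass{amsart}

\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Standardness of distributive lattices]{Distributive lattices and the standardness of their tail filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A central measure on a graded graph is the law of a random infinite path whose initial segments are uniformly distributed given their endpoints. Vershik conjectured that the Hasse diagrams of distributive lattices, and in particular the multidimensional Young graphs, are standard: their levels are uniformly totally bounded in the iterated Kantorovich metric. We prove this for every distributive lattice with finite levels. We also show that, on the lattice of finite order ideals of an arbitrary countable poset, every ergodic central measure has a standard tail filtration. The main step is to attach independent Poisson deletion instructions to the elements of the poset and to prove that they determine the Poissonized path.
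\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

Many Markov chains in combinatorics and representation theory describe an order ideal that grows, one element at a time, inside a fixed partially ordered set $P$. The most important ones are \emph{central}: given the current ideal $X_n$, all admissible orders of arrival of its $n$ elements are equally likely. Equivalently, the chain run backwards deletes at each step the last element of a uniform linear extension of the current ideal. This backward rule depends only on $P$, and different central chains correspond to different ways of starting it from infinity.

We study the following question: ``Can the backward chain be produced, step by step, from a sequence of independent random variables?'' When it can, the tail filtration $\cF_n:=\sigma\{X_k:k\ge n\}$ is called \emph{standard}. By the zero-one law, the chain must then be \emph{ergodic}, meaning that $\bigcap_n\cF_n$ is trivial. Vershik \cite{Ver70} discovered that for general filtrations ergodicity is not enough, and he found a criterion that is.

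The criterion involves couplings. Fix a level $m$. Start two backward chains from ideals $A$ and $B$ of size $n\ge m$ and couple them one step at a time, without looking ahead. Let $\rho_n(A,B)$ be the least possible probability that they differ on reaching level $m$. This is the \emph{intrinsic metric}. The filtration is standard if, for each $m$, two independent copies of $X_n$ become close in this metric as $n\to\infty$. The graph of ideals is itself called \emph{standard} if, for each $\varepsilon>0$, all of its levels have $\varepsilon$-nets of bounded size. Standard graphs are the tame ones in Vershik's approach to the classification of central measures \cite{Ver14,Ver15,Ver17}.

The simplest example arises when $P$ consists of two disjoint infinite chains. An ideal is then a pair $(i,n-i)$, the graph is Pascal's triangle, and the ergodic central chains count heads and tails in a sequence of coin tosses. For $m=1$ the intrinsic distance between $(i,n-i)$ and $(j,n-j)$ is $|i-j|/n$. Every level sits isometrically in $[0,1]$, so the graph is standard.

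When $P=\bN^2$ the ideals are Young diagrams, and the ergodic central measures correspond to the characters of the infinite symmetric group found by Thoma \cite{Tho64}. Vershik \cite[Section~5]{Ver14} treated the Pascal graphs of all dimensions, noted that the standardness of the Young graph is implicit in Thoma's theorem, and hoped for a direct proof. He conjectured there that standardness holds for the Hasse diagrams of all distributive lattices ``with finitely many generators'', including the multidimensional Young graphs, for which $P=\bN^d$.

We prove the conjecture in Theorem~\ref{T:main}. For the standardness of the graph we assume only that its levels are finite, which is part of the definition of a graded graph in \cite{Ver14}. For the standardness of the tail filtration of an ergodic central measure we do not need even that.

The paper is organized as follows. In Section~\ref{S:flow} we run the backward chains from all initial ideals at once, in continuous time, by giving each element of $P$ its own Poisson process of deletion instructions. An inequality of Fishburn makes the resulting flow monotone. Section~\ref{S:background} recalls the definitions concerning central measures and standardness.

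In Section~\ref{S:sync} we show that the instructions determine the chain. Near infinity the flow almost commutes with unions and intersections. Together with a correlation inequality, this implies that the fate of an undetermined element hinges on boundedly many elements of a much larger ideal. A short burst of extra instructions can delete those elements, and this turns out to contradict martingale convergence.

Two chains driven by the same instructions do not jump simultaneously, so this does not yet bound the intrinsic metric. Section~\ref{S:discrete} makes the passage to discrete time, and Section~\ref{S:main} contains the main theorem. In Section~\ref{S:Young} we give a short separate argument, with an explicit rate, for the Young graphs.

The closest earlier result is due to Janvresse, Laurent and de la Rue \cite{JLR16}. They proved that ergodicity implies standardness for real-valued monotone Markov chains, gave multidimensional versions under further monotonicity hypotheses, and applied these to the Pascal and Euler graphs. Like them, we use monotone coupling from the past \cite{PW96}. Central measures on lattices of ideals are the order-invariant measures of Brightwell and Luczak \cite{BL11,BL12}, who already used Fishburn's inequality to study them.

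Finally, the property proved in Section~\ref{S:sync} is known elsewhere as endogeny \cite{AB05} or weak synchronization. Flandoli, Gess and Scheutzow \cite{FGS17} established it for order-preserving systems in which all initial states lead to the same limit law. Our flow conserves the mean of the normalized size, and so it has many limit laws. Our use of this conservation law is in the spirit of Liggett's coupling of exclusion processes \cite{Lig76}.

\section{The deletion flow}
\label{S:flow}

\subsection{Ideals and deletion rates}

Let $P$ be a countably infinite poset in which each element has finitely many predecessors. An \emph{ideal} is a finite set $A\subseteq P$ such that $y<x\in A$ implies $y\in A$. (Elements with infinitely many predecessors would belong to no ideal, so nothing is lost by excluding them.) Write $\JJ$ for the set of ideals, ordered by inclusion, and $\JJ_n$ for the \emph{level} consisting of the ideals of size $n$. Every countably infinite distributive lattice with a least element and finite intervals is of this form \cite[Section~3.4]{Sta12}.

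For a finite set $S\subseteq P$, let $e(S)$ be the number of linear extensions of $S$, and put $v(S):=e(S)/|S|!$. Fishburn's inequality \cite{Fis84} states that
\begin{equation}
\label{E:Fishburn}
v(S\cup T)\,v(S\cap T)\ge v(S)\,v(T)
\end{equation}
whenever $S$ and $T$ are both down-sets, or both up-sets, of a finite poset.

Write $A-x$ for $A\setminus\{x\}$. If $x$ is a maximal element of $A\in\JJ$, set
\[
q(A,x):=\frac{e(A-x)}{e(A)},\qquad r(A,x):=|A|\,q(A,x)=\frac{v(A-x)}{v(A)}.
\]
For all other $x\in P$ set $q(A,x)=r(A,x)=0$. A \emph{step from $A$} is a random ideal that equals $A-x$ with probability $q(A,x)$. Successive steps delete the elements of $A$ in the reverse order of a uniform linear extension. The result of $|A|-n$ steps is a \emph{descent of $A$ to level $n$}.

\begin{lemma}
\label{L:rates}
\begin{itemize}
\item[(i)] For every $A\in\JJ$, $\sum_x r(A,x)=|A|$.
\item[(ii)] If $x$ is maximal in $A$, then $r(A,x)\ge1$.
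\item[(iii)] If $x\in A\subseteq B$, then $r(A,x)\ge r(B,x)$, and hence $q(A,x)\ge q(B,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. Each linear extension of $A$ arises by inserting $x$ into a linear extension of $A-x$, so $e(A)\le|A|\,e(A-x)$. This gives (ii). In (iii) we may assume that $x$ is maximal in $B$, and then we apply \eqref{E:Fishburn} to $A$ and $B-x$.
\end{proof}

\subsection{Poisson instructions}

Let $\omega$ be a Poisson process of points $(s,x,z)$ in $(0,\infty)\times P\times(0,\infty)$ whose intensity is the product of $ds/s$, counting measure and $dz$. Time will run \emph{downwards}. For $u\ge t>0$ and $A\in\JJ$, start from $A$ and read the points with $t<s\le u$ in decreasing order of $s$. At the point $(s,x,z)$, delete $x$ from the current ideal $B$ if $z\le r(B,x)$. Call the result $\Phi_{u,t}(A)$. Only the finitely many points with $x\in A$ and $z\le|A|$ are involved.

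For $u\ge s\ge t$ we have $\Phi_{u,t}=\Phi_{s,t}\circ\Phi_{u,s}$, and the two factors are independent. The law of the random map $\Phi_{u,t}$ depends only on $t/u$.

\begin{lemma}
\label{L:flow}
\begin{itemize}
\item[(i)] If $A\subseteq B$, then $\Phi_{u,t}(A)\subseteq\Phi_{u,t}(B)$.
\item[(ii)] Start the flow from $A$ at time $u$. The vector of deletion times of the elements of $A$ is uniformly distributed on
\[
\{w\in(0,u)^A: w_x<w_y\text{ whenever }x<y\}.
\]
\item[(iii)] The size of $\Phi_{u,t}(A)$ is binomial with parameters $|A|$ and $t/u$. Given that the size is $n$, the ideal $\Phi_{u,t}(A)$ is a descent of $A$ to level $n$. In particular,
\begin{equation}
\label{E:mean}
\bE|\Phi_{u,t}(A)|=\frac tu\,|A|.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:rates}(iii), a point that deletes $x$ from the larger of two nested ideals also deletes it from the smaller one, if it is present there. This proves (i). By Lemma~\ref{L:rates}(i), the total deletion rate in state $B$ at time $s$ is $|B|/s$. The jump times are therefore the order statistics of $|A|$ independent uniform points of $(0,u)$. They are independent of the sequence of states visited, which is a sequence of steps. This proves (ii) and (iii).
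\end{proof}

\section{Standardness background}
\label{S:background}

We recall only what we need. Fuller accounts are in \cite{ES01,JLR16,Ver17}.

A \emph{central measure} $M$ is the law of a sequence $X_0\subset X_1\subset\cdots$, with $X_n\in\JJ_n$, such that $X_{n-1}$ is a step from $X_n$ conditionally on $\cF_n:=\sigma\{X_k:k\ge n\}$. Write $M_n$ for the law of $X_n$. The measure is \emph{ergodic} if $\bigcap_n\cF_n$ is trivial.

Call $M$ a \emph{boundary point} if there are ideals $G_j$ with $|G_j|\to\infty$ such that, for each $n$, the descent of $G_j$ to level $n$ converges in law to $M_n$. When the levels are finite, these measures form the Martin boundary of the graph. Every ergodic central measure is a boundary point: by backward martingale convergence we may take $(G_j)$ to be a typical realization of $(X_j)$.

Fix $m\ge1$. Define the \emph{intrinsic pseudometrics} $\rho_n=\rho_n^{(m)}$ on $\JJ_n$, $n\ge m$, by
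\begin{equation}
\label{E:rho}
\rho_m(A,B):=\one\{A\ne B\},\qquad \rho_{n+1}(A,B):=\min\bE\,\rho_n(A',B'),
\end{equation}
where the minimum is over all couplings of a step $A'$ from $A$ and a step $B'$ from $B$. Any other bounded initial metric on $\JJ_m$ leads to pseudometrics that are at most a constant multiple of these.

The filtration $(\cF_n)$ is \emph{standard} if a copy of $(X_n)$ can be defined together with independent random variables $(U_n)$ in such a way that $X_n$ is a function of $(U_k)_{k\ge n}$ and, conditionally on $(U_k)_{k\ge n}$, the ideal $X_{n-1}$ is a step from $X_n$. A standard filtration is ergodic. We use the following form of Vershik's criterion \cite{Ver70}, for which see \cite[Section~2.2]{JLR16}. The filtration is standard if, for every $m$,
\begin{equation}
\label{E:criterion}
R_n:=\bE\,\rho_n(X_n,X_n')\longrightarrow0,
\end{equation}
where $X_n'$ is an independent copy of $X_n$.

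Suppose that the levels are finite. The graph $\JJ$ is \emph{standard} in the sense of \cite{Ver14} if, for every $\varepsilon>0$, the spaces $(\JJ_n,\rho_n)$ have $\varepsilon$-nets of size bounded in $n$. We require this for every $m$. A variant \cite{Ver15} asks that the simplex of central measures be compact in the limiting pseudometric
\[
W_\infty(M,M'):=\lim_{n\to\infty}W_n(M,M').
\]
Here $W_n(M,M')$ is the Kantorovich distance between $M_n$ and $M_n'$ with respect to $\rho_n$, which is non-decreasing in $n$ by \eqref{E:rho}.

\section{Synchronization for the deletion flow}
\label{S:sync}

Throughout this section $M$ is a boundary point. Let $N$ be a unit rate Poisson process independent of $(X_n)$. Put $Y_t:=X_{N(t)}$ and write $\mu_t$ for the law of $Y_t$. By Lemma~\ref{L:flow}, the conditional law of $(Y_t)_{t\le u}$ given $Y_u=A$ is the law of $(\Phi_{u,t}(A))_{t\le u}$.

\subsection{Conditioning on the instructions}

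A probability measure $\nu$ on $\JJ$ is \emph{associated} if any two bounded increasing functions have non-negative covariance under $\nu$. This property is preserved by increasing maps and by limits in total variation. If $\nu$ is associated, then a probability measure with a bounded increasing density with respect to $\nu$ is stochastically larger than $\nu$, and one with a bounded decreasing density is stochastically smaller. By Strassen's theorem \cite{Str65}, stochastically ordered measures on $\JJ$ are the laws of nested random ideals.

\begin{lemma}
\label{L:associated}
Each $\mu_t$ is associated.
\end{lemma}

\begin{proof}
Let $G\in\JJ$ with $|G|>t$, and put $\theta:=t/|G|$. For ideals $A\subseteq G$, Lemma~\ref{L:flow}(iii) gives
\[
\bP\{\Phi_{|G|,t}(G)=A\}=\theta^{|A|}(1-\theta)^{|G\setminus A|}\,\frac{v(A)\,v(G\setminus A)}{v(G)}.
\]
By \eqref{E:Fishburn}, used for both down-sets and up-sets, this is log-supermodular in $A$. The law is therefore associated, by the FKG inequality \cite{FKG71}. Along the sequence $G_j$ that defines $M$, these laws converge to $\mu_t$ pointwise, and hence in total variation.
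\end{proof}

Let $\nu_{u,t}$ be the image of $\mu_u$ under the random map $\Phi_{u,t}$. For fixed $t$ and $A$, the mass $\nu_{u,t}(A)$ is a bounded martingale in $u\ge t$ with mean $\mu_t(A)$. Denote its limit by $\nu_t(A)$. This is the usual construction of a statistical equilibrium \cite{LeJ87}. The total mass of $\nu_t$ is at most $1$ and has mean $1$. Hence $\nu_t$ is almost surely a probability measure, and it is the total variation limit of $\nu_{u,t}$ along the integers. It follows that, almost surely,
\begin{itemize}
\item $\nu_t$ is associated;
\item $\nu_t$ depends only on the points of $\omega$ with $s>t$;
\item $\nu_t$ is the image of $\nu_u$ under $\Phi_{u,t}$.
\end{itemize}
Put $\pi_{u,t}(x):=\nu_{u,t}\{A:x\in A\}$ and $\pi_t(x):=\nu_t\{A:x\in A\}$. Since $\sum_A|A|\mu_t(A)=t$ is finite, dominated convergence gives
\begin{equation}
\label{E:martingale}
\lim_{u\to\infty}\bE\sum_x|\pi_{u,t}(x)-\pi_t(x)|=0.
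\end{equation}

\begin{theorem}
\label{T:sync}
For each $t>0$, the measure $\nu_t$ is almost surely a point mass. Consequently, if $A$ and $B$ have law $\mu_u$ and $A,B,\omega$ are independent, then
\[
\lim_{u\to\infty}\bE\,|\Phi_{u,t}(A)\setminus\Phi_{u,t}(B)|=0.
\]
\end{theorem}

The second assertion follows from the first and \eqref{E:martingale}, because the expectation equals $\bE\sum_x\pi_{u,t}(x)(1-\pi_{u,t}(x))$. To prove the first we must show that
\[
V(t):=\frac1t\,\bE\sum_x\pi_t(x)(1-\pi_t(x))
\]
vanishes. We begin by showing that the flow nearly commutes with intersections and unions at large times.

\begin{lemma}
\label{L:hom}
The function $V$ is non-decreasing. For each $k\ge1$ there is a non-increasing function $\varepsilon_k$, tending to $0$ at infinity, with the following property. Let $u\ge t$, write $\Phi=\Phi_{u,t}$, and let $A_1,\ldots,A_k$ be conditionally independent with law $\nu_u$ given $\omega$. Then
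\[
\bE\Bigl|\bigcap_i\Phi(A_i)\setminus\Phi\Bigl(\bigcap_iA_i\Bigr)\Bigr|
+\bE\Bigl|\Phi\Bigl(\bigcup_iA_i\Bigr)\setminus\bigcup_i\Phi(A_i)\Bigr|\le t\,\varepsilon_k(t).
\]
\end{lemma}

\begin{proof}
Set
\[
a_k(u):=\frac1u\,\bE\Bigl|\bigcap_iA_i\Bigr|\in[0,1],\qquad
b_k(u):=\frac1u\,\bE\Bigl|\bigcup_iA_i\Bigr|\in[1,k].
\]
By monotonicity, $\Phi(\bigcap A_i)\subseteq\bigcap\Phi(A_i)$ and $\Phi(\bigcup A_i)\supseteq\bigcup\Phi(A_i)$. The family $(A_i)$ is independent of $\Phi$, and the $\Phi(A_i)$ are conditionally independent with law $\nu_t$. By \eqref{E:mean}, the two expectations in the statement equal $t(a_k(t)-a_k(u))$ and $t(b_k(u)-b_k(t))$. Thus $a_k$ is non-increasing and $b_k$ is non-decreasing, and we may take
\[
\varepsilon_k(t):=a_k(t)-a_k(\infty)+b_k(\infty)-b_k(t).
\]
Finally, $V=1-a_2$.
\end{proof}

\subsection{Rare elements}

Next we exclude the possibility that $V(t)$ is carried by elements for which $\pi_t(x)$ is very small. Put $F_x(t):=\bP\{x\in Y_t\}$, and ignore the elements for which this vanishes identically. For the others, $F_x$ is smooth and $0<F_x(t)<1$ for all $t>0$. Moreover, $F_x'(t)=\bP\{x\in X_{N(t)+1}\setminus X_{N(t)}\}$. Hence
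\begin{equation}
\label{E:sums}
\sum_xF_x(t)=t,\qquad\sum_xF_x'(t)=1.
\end{equation}
Define
\[
d_x(t):=\frac{tF_x'(t)}{F_x(t)}-1+F_x(t).
\]

\begin{lemma}
\label{L:maximal}
We have $d_x(t)\ge0$ and, for $u\ge t$,
\[
\bP\{x\text{ is not maximal in }Y_u\mid x\in Y_t\}\le3d_x(t)+\frac{2u}{t}F_x(2t).
\]
\end{lemma}

\begin{proof}
The conditional law of $Y_u$ given $x\in Y_t$ has the increasing density
\[
A\mapsto\bP\{x\in\Phi_{u,t}(A)\}/F_x(t)
\]
with respect to $\mu_u$. So there are random ideals $B\subseteq B'$ such that $B$ has law $\mu_u$ and $B'$ has this conditional law. The increment $N(u)-N(t)$ is independent of $Y_t$, and $\bE[N(t)g(N(t))]=t\,\bE g(N(t)+1)$ for bounded $g$. Therefore
\[
\bE|B'\setminus B|=\frac{\Cov(\one\{x\in Y_t\},N(u))}{F_x(t)}=\frac{tF_x'(t)}{F_x(t)}.
\]
The element $x$ contributes $1-F_x(u)$ to this, and so
\begin{equation}
\label{E:excess}
\bE|B'\setminus(B\cup\{x\})|=d_x(t)+F_x(u)-F_x(t).
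\end{equation}

Taking $u=t$ shows that $d_x(t)\ge0$. Since $B'$ contains every predecessor of $x$, it also shows that the event $E:=\{y\in Y_t\text{ for all }y<x\}$ has probability at least $1-d_x(t)$. We claim that, for all $u\ge t$,
\begin{equation}
\label{E:growth}
F_x(u)\le d_x(t)+\frac utF_x(2t).
\end{equation}
This is trivial if $u\le2t$. If $u>2t$, condition on an ideal $Y_u$ that contains $x$ and on the arrival times of its other elements. By Lemma~\ref{L:flow}(ii), the arrival time of $x$ is then uniform on a subinterval of $(0,u)$. On $E$ the left endpoint of this interval is at most $t$, so $x\in Y_{2t}$ with conditional probability at least $t/u$. This proves \eqref{E:growth}.

If $B'$ contains an element above $x$, then either $x\in B$ or $B'\setminus(B\cup\{x\})$ is non-empty. By \eqref{E:excess}, this has probability at most $d_x(t)+2F_x(u)$. Now apply \eqref{E:growth}.
\end{proof}

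\begin{lemma}
\label{L:average}
For $0<\delta<1$, put
\[
\Delta_\delta(t):=\frac1t\sum_xF_x(t)\,d_x(t)\,\one\{F_x(t)\le\delta\}.
\]
Then $\liminf_{t\to\infty}\Delta_\delta(t)\le\sqrt\delta+2/\log(1/\delta)$.
\end{lemma}

\begin{proof}
Let $g(p)$ equal $1$ for $p\le\delta$, equal $0$ for $p\ge\sqrt\delta$, and be linear in $\log p$ in between. Then $pg'(p)\ge-\lambda$, where $\lambda:=2/\log(1/\delta)$. Writing $F=F_x(t)$ and $d=d_x(t)$, we have for almost every $t$
\[
\begin{split}
t\,\frac{\partial}{\partial t}\Bigl[\frac{F\,g(F)}t\Bigr]
&=\frac Ft\,(d-F)\,g(F)+Fg'(F)\,F'\\
&\ge\frac{Fd}t\,\one\{F\le\delta\}-\sqrt\delta\,\frac Ft-\lambda F'.
\end{split}
\]
Integrate against $dt/t$ over $[1,T]$ and sum over $x$. The sum of the bracketed terms always lies in $[0,1]$, so \eqref{E:sums} gives
\[
\int_1^T\Delta_\delta(t)\,\frac{dt}t\le1+(\sqrt\delta+\lambda)\log T.
\]
Divide by $\log T$ and let $T\to\infty$.
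\end{proof}

\begin{proposition}
\label{P:rare}
For every $\varepsilon>0$ there is a $\kappa>0$ such that
\[
\bE\sum_x\pi_t(x)\,\one\{\pi_t(x)<\kappa\}\le\varepsilon t
\]
for an unbounded set of times $t$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and $t>0$. If $F_x(2t)\ge\delta$, let $E_x$ be the sure event. Otherwise, put $u_x:=\delta t/F_x(2t)>t$, and let $E_x$ be the event that $\omega$ has no point $(s,x,z)$ with $t<s\le u_x$ and $z\le1$. The latter event has probability $t/u_x$. In both cases $\bP(E_x)\le F_x(2t)/\delta$, and so $\sum_x\bP(E_x)\le2t/\delta$.

In the second case, let $A$ have law $\mu_{u_x}$ and be independent of $\omega$. By the martingale property,
\[
\bE[\pi_t(x);E_x^c]=\bP\bigl(\{x\in\Phi_{u_x,t}(A)\}\cap E_x^c\bigr).
\]
On this event $x$ is not maximal in $A$, for otherwise it would have been deleted, by Lemma~\ref{L:rates}(ii). Lemma~\ref{L:maximal} therefore bounds the probability by $F_x(t)(3d_x(t)+2\delta)$. Since $F_x(t)<\delta$ in this case,
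\[
\begin{split}
\bE\sum_x\pi_t(x)\one\{\pi_t(x)<\kappa\}
&\le\kappa\sum_x\bP(E_x)+\sum_x\bE[\pi_t(x);E_x^c]\\
&\le t\Bigl(\frac{2\kappa}\delta+3\Delta_\delta(t)+2\delta\Bigr).
\end{split}
\]
Take $\kappa=\delta^2$ with $\delta$ small, and apply Lemma~\ref{L:average}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:sync}}

Say that a map $\Psi:\JJ\to\JJ$ \emph{clears} a set $Z\subseteq P$ if $\Psi(A)\subseteq B$ for all ideals $A,B$ with $A\setminus B\subseteq Z$.

\begin{lemma}
\label{L:clear}
Let $0<\sigma<1$, $L>0$ and $|Z|\le2L$. Then $\Phi_{1,1-\sigma}$ clears $Z$ with probability at least $(1-e^{-\sigma/(2L)})^{2L}$.
\end{lemma}

\begin{proof}
The empty set is always cleared. Otherwise, list $Z$ as $x_1,\ldots,x_j$ so that larger elements come before smaller ones. Divide $(1-\sigma,1]$ into $j$ intervals of equal $ds/s$-measure, numbered from the top. With at least the stated probability, for every $i$ there is a point $(s,x_i,z)$ with $z\le1$ and $s$ in the $i^{\mathrm{th}}$ interval.

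Suppose that this happens and that $A\setminus B\subseteq Z$. If $x_i\in A\setminus B$, then all elements of $A$ above $x_i$ lie in $A\setminus B$ and come earlier in the list. By induction they are gone before the $i^{\mathrm{th}}$ interval. By Lemma~\ref{L:rates}(ii), $x_i$ is gone by the end of that interval.
\end{proof}

Suppose now, for a contradiction, that $V(t_0)=c>0$. Then $V(t)\ge c$ for all $t\ge t_0$. Apply Proposition~\ref{P:rare} with $\varepsilon=c/4$ to obtain $\kappa\in(0,c/4]$ and an unbounded set $\cT\subseteq[t_0,\infty)$. For $t\in\cT$, the elements with $\pi_t<\kappa$ contribute at most $c/4$ to $V(t)$, and those with $\pi_t>1-\kappa$ contribute at most $\kappa$. Since $p(1-p)\le1/4$, it follows that
\begin{equation}
\label{E:many}
\bE\,\#\{y:\kappa\le\pi_t(y)\le1-\kappa\}\ge2ct,\qquad t\in\cT.
\end{equation}

Define the constants
\[
L:=\frac2{c\kappa(1-\kappa)},\qquad\sigma:=\frac{c\kappa}{32},\qquad\theta:=1-\sigma,\qquad p_0:=(1-e^{-\sigma/(2L)})^{2L}.
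\]
Choose $k$ with $L2^{1-k}\le\frac12(3/4)^k$, and put $\gamma:=\frac12(3\kappa/4)^k$. Then fix $t\in\cT$ so large that
\begin{equation}
\label{E:choice_t}
2\varepsilon_k(\theta t)/\gamma\le p_0c/2.
\end{equation}
Only the time $u>t$ remains free, and it will tend to infinity.

\medskip\noindent
\emph{Inserting extra instructions.}
Write $\nu:=\nu_u$, $\Phi:=\Phi_{u,t}$ and $f_y(A):=\one\{y\in\Phi(A)\}$. Let $\Psi$ be a copy of $\Phi_{1,\theta}$ that is independent of $\omega$. Put
\[
\pi_y:=\nu(f_y)=\pi_t(y),\qquad\pi_y':=\nu(f_y\circ\Psi),\qquad\bar\pi_y:=\mu_{\theta u}(f_y).
\]
Note that $\pi_y$ and $\bar\pi_y$ do not depend on $\Psi$. The triple $(\nu,\Psi,\Phi)$ has the same law as $(\nu_u,\Phi_{u,\theta u},\Phi_{\theta u,\theta t})$. Hence $(\pi_y',\bar\pi_y)$ has the law of $(\pi_{\theta t}(y),\pi_{\theta u,\theta t}(y))$, and \eqref{E:martingale} gives
\begin{equation}
\label{E:insensitive}
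\lim_{u\to\infty}\bE\sum_y|\pi_y'-\bar\pi_y|=0.
\end{equation}
We will contradict \eqref{E:insensitive}.

\medskip\noindent
\emph{Three first moment bounds.}
First, $\pi_y'\le\pi_y$ and $\bE\sum_y(\pi_y-\pi_y')=\sigma t$. By \eqref{E:insensitive}, for all large $u$,
\begin{equation}
\label{E:first}
\bE\sum_y|\pi_y-\bar\pi_y|\le2\sigma t.
\end{equation}

Second, let $C_y$ be the covariance of $f_y(A)$ and $|A|$ under $\nu$. It is non-negative because $\nu$ is associated. Since $\Phi$ is independent of $\nu$, \eqref{E:mean} gives
\begin{equation}
\label{E:second}
\bE\sum_yC_y=\bE\Cov_\nu(|\Phi(A)|,|A|)=\frac tu\,\bE\Var_\nu|A|\le\frac tu\Var N(u)=t.
\end{equation}

Third, define
\[
\begin{split}
\alpha_y&:=\nu^{\otimes k}\Bigl\{(B_i):f_y(B_i)=0\text{ for all }i,\ f_y\Bigl(\bigcup_iB_i\Bigr)=1\Bigr\},\\
\beta_y&:=\nu^{\otimes k}\Bigl\{(A_i):f_y(\Psi(A_i))=1\text{ for all }i,\ f_y\Bigl(\Psi\Bigl(\bigcap_iA_i\Bigr)\Bigr)=0\Bigr\}.
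\end{split}
\]
The pair $(\nu,\Phi\circ\Psi)$ has the law of $(\nu_u,\Phi_{u,\theta t})$. Two applications of Lemma~\ref{L:hom} give
\begin{equation}
\label{E:third}
\bE\sum_y(\alpha_y+\beta_y)\le2t\,\varepsilon_k(\theta t).
\end{equation}

Let $\cG$ be the set of $y$ such that
\[
\kappa\le\pi_y\le1-\kappa,\qquad|\pi_y-\bar\pi_y|\le\kappa/8,\qquad C_y\le2/c.
\]
This set depends only on $\omega$. By \eqref{E:many}, \eqref{E:first}, \eqref{E:second} and Markov's inequality,
\begin{equation}
\label{E:good}
\bE\,\#\cG\ge2ct-ct/2-ct/2=ct.
\end{equation}

\medskip\noindent
\emph{A bounded set that decides $y$.}
Fix $\omega$, $\Psi$ and $y\in\cG$. Since $\nu$ is associated, there are independent, identically distributed pairs $(A_i,B_i)$, $1\le i\le k$, with $B_i\subseteq A_i$, such that $A_i$ has law $\nu(\,\cdot\mid f_y=1)$ and $B_i$ has law $\nu(\,\cdot\mid f_y=0)$. The probability that $x\in A_i\setminus B_i$ is
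\[
p_x:=\nu(x\in A\mid f_y=1)-\nu(x\in A\mid f_y=0),
\]
and
\[
\sum_xp_x=\frac{C_y}{\pi_y(1-\pi_y)}\le L.
\]
So the set $Z_y:=\{x:p_x>1/2\}$ has at most $2L$ elements. It depends only on $\omega$ and $y$.

Put $A^*:=\bigcap_iA_i$ and $B^*:=\bigcup_iB_i$. An element $x$ lies in $A^*\setminus B^*$ with probability $p_x^k$. Hence $A^*\setminus B^*\subseteq Z_y$ except with probability at most $L2^{1-k}$. Also, $f_y(B^*)=0$ except with probability $\alpha_y/(1-\pi_y)^k$.

Suppose that $\Psi$ clears $Z_y$. Outside the two exceptional events, $\Psi(A^*)\subseteq B^*$, and so $f_y(\Psi(A^*))=0$. Now consider $k$ unconditioned samples from $\nu$. The function $f_y\circ\Psi$ equals $1$ on their intersection with probability $(\pi_y')^k-\beta_y$, and this can happen only if $f_y$ equals $1$ on each sample. Therefore
\[
(\pi_y')^k-\beta_y\le\pi_y^k\Bigl(L2^{1-k}+\frac{\alpha_y}{(1-\pi_y)^k}\Bigr).
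\]
If, in addition, $\alpha_y+\beta_y\le\gamma$, then
\[
(\pi_y'/\pi_y)^k\le L2^{1-k}+\gamma\kappa^{-k}\le(3/4)^k,
\]
and consequently
\begin{equation}
\label{E:drop}
\bar\pi_y-\pi_y'\ge\frac{\pi_y}4-\frac\kappa8\ge\frac\kappa8.
\end{equation}

\medskip\noindent
\emph{The contradiction.}
Since $\Psi$ is independent of $\omega$, Lemma~\ref{L:clear} and \eqref{E:good} show that the expected number of $y\in\cG$ for which $\Psi$ clears $Z_y$ is at least $p_0ct$. By \eqref{E:third} and \eqref{E:choice_t}, the expected number of $y$ with $\alpha_y+\beta_y>\gamma$ is at most $p_0ct/2$. Thus \eqref{E:drop} gives
\[
\bE\sum_y|\pi_y'-\bar\pi_y|\ge\frac{p_0c\kappa t}{16}
\]
for all large $u$. This contradicts \eqref{E:insensitive} and proves Theorem~\ref{T:sync}. \qed

\section{From Poisson time to discrete time}
\label{S:discrete}

In \eqref{E:rho} both ideals lose an element at every step, whereas in the flow one of them may move alone. We show that the total cost of this discrepancy is negligible at large times.

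Fix $m\ge1$. For $|A|,|B|\ge n\ge m$, put
\[
H_n(A,B):=\bE\,\rho_n(A^\circ,B^\circ),
\]
where $A^\circ$ and $B^\circ$ are independent descents of $A$ and $B$ to level $n$.

\subsection{Two couplings}

\begin{lemma}
\label{L:Lipschitz}
For $A,B\in\JJ_n$ we have $\rho_n(A,B)\le m|A\setminus B|/n$. Moreover, if $|A|,|B|\ge n$, then
\begin{align}
H_n(A,B)&\le\frac mn\bigl(|A\setminus B|+|B|-n\bigr),\label{E:H_upper}\\
0\le H_n(A,B)-H_{n+1}(A,B)&\le\frac mn\quad\text{if }|A|,|B|>n,\label{E:H_level}\\
|H_n(A,B-y)-H_n(A,B)|&\le\frac mn\quad\text{if }|B|>n\text{ and }q(B,y)>0.\label{E:H_step}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $A,B\in\JJ_n$, $n\ge2$, and that $C:=A\cap B$ has size $n-1$. With probability $1/n$, put $A'=B'=C$. Otherwise, choose $y$ according to $q(C,\cdot)$, put $A':=A-y$ with probability $r(A,y)/r(C,y)$, and put $A':=C$ with the remaining probability. Define $B'$ likewise, using the same $y$. The ratios are at most $1$ by Lemma~\ref{L:rates}(iii). For $y\in C$ we have $\bP\{A'=A-y\}=r(A,y)/n$, so $A'$ is a step from $A$. Similarly, $B'$ is a step from $B$. This coupling satisfies $|A'\setminus B'|\le1$ and $\bP\{A'\ne B'\}\le(n-1)/n$. By induction, $\rho_n(A,B)\le m/n$ for such pairs.

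For general $A\ne B$ in $\JJ_n$, removing a maximal element of $A\setminus B$ from $A$ and adding a minimal element of $B\setminus A$ produces an ideal that is one exchange closer to $B$. The first claim now follows from the triangle inequality, and it implies \eqref{E:H_upper}.

It suffices to check \eqref{E:H_level} when $|A|=|B|=n+1$. It then compares the independent coupling in \eqref{E:rho} with the optimal one, and it holds because $\rho_n(A-x,B-y)$ varies by at most $m/n$ as $y$ varies.

Finally, let $y$ and $y'$ be maximal in $B$. Iterating the coupling above gives descents of $B-y$ and $B-y'$ that differ by at most one exchange. So $|H_n(A,B-y)-H_n(A,B-y')|\le m/n$. Averaging over $y'$ gives \eqref{E:H_step}.
\end{proof}

The second coupling is a randomized relative of Fomin's local rules \cite{Fom95}.

\begin{lemma}
\label{L:exchange}
Let $|A|\ge2$. There are random ideals $A_1,A_2,A_3$ such that $A_1$ and $A_2$ are independent steps from $A$ and, for each $i\in\{1,2\}$, the ideal $A_3$ is a step from $A_i$ conditionally on $A_i$.
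\end{lemma}

\begin{proof}
Write $A_1=A-x$ and $A_2=A-y$. If $x\ne y$, put $A_3:=A_1\cap A_2$. If $x=y$, put $A_3:=A_1-z$ with probability
\[
\frac{q(A-x,z)-q(A,z)}{q(A,x)},\qquad z\in A-x.
\]
These numbers are non-negative by Lemma~\ref{L:rates}(iii), and they sum to $1$. Given $x$, the probability that $A_3=A_1-z$ is $q(A,z)+(q(A-x,z)-q(A,z))$, as required. The construction is symmetric in $A_1$ and $A_2$.
\end{proof}

\begin{lemma}
\label{L:consequences}
\begin{itemize}
\item[(i)] Let $|A|,|B|>n\ge m$. For any coupling $(A',B')$ of steps from $A$ and $B$,
\[
H_{n+1}(A,B)\le\bE H_n(A',B').
\]
\item[(ii)] Let $\varphi:\JJ_n\to[-1,1]$, and extend $\varphi$ to larger ideals by averaging over descents to level $n$. For $|A|>n$,
\[
\Gamma(A):=\sum_xq(A,x)\bigl(\varphi(A-x)-\varphi(A)\bigr)^2\le\frac1{|A|-n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) by induction on $|A|+|B|$. The case $|A|=|B|=n+1$ is \eqref{E:rho}. Otherwise we may assume that $|A|>n+1$. Take $A_1=A'$ in Lemma~\ref{L:exchange}, and generate $A_2$ and $A_3$ with fresh randomness. Given $A_2$, the pair $(A_3,B')$ is a coupling of steps from $A_2$ and $B$. Given $(A',B')$, the ideal $A_3$ is a step from $A'$. Hence
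\[
H_{n+1}(A,B)=\bE H_{n+1}(A_2,B)\le\bE H_n(A_3,B')=\bE H_n(A',B').
\]

For (ii), suppose that $|A|\ge n+2$. Lemma~\ref{L:exchange} gives
\[
\varphi(A_1)-\varphi(A)=\bE[\varphi(A_3)-\varphi(A_2)\mid A_1],
\]
and so $\Gamma(A)\le\bE\Gamma(A_2)$ by Jensen's inequality. Now, for any $A$ with $|A|>n$, the values of $\varphi$ along successive steps from $A$ form a martingale with $|A|-n$ increments. We have just shown that their variances are non-decreasing. These variances sum to at most $1$, and the first one is $\Gamma(A)$.
\end{proof}

\subsection{A drift estimate}

Two ideals driven by the same instructions form a Markov chain. In the time scale $-\log u$ it is homogeneous, with a generator that we denote by $\cL$. An element $x$ is deleted from both $A$ and $B$ at rate $j(x):=\min\{r(A,x),r(B,x)\}$, from $A$ alone at rate $r(A,x)-j(x)$, and from $B$ alone at rate $r(B,x)-j(x)$.

\begin{lemma}
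\label{L:drift}
Let $|A|,|B|>n\ge m$, and put $S:=\max\{|A|,|B|\}$. Then
\[
\cL H_n(A,B)\ge S\bigl(H_{n+1}(A,B)-H_n(A,B)\bigr)-\frac{Sm}{n\sqrt{|A|-n}}.
\]
\end{lemma}

\begin{proof}
For $x$ maximal in $A$ and $y$ maximal in $B$, put
\[
\Xi(x,y):=H_n(A-x,B-y)-H_n(A-x,B)-H_n(A,B-y)+H_n(A,B).
\]
A step in one argument does not change the mean of $H_n$, so
\[
\cL H_n(A,B)=\sum_xj(x)\,\Xi(x,x).
\]

The non-negative vectors $a:=Sq(A,\cdot)-j$ and $b:=Sq(B,\cdot)-j$ have the same total mass $\lambda$. Therefore
\[
\frac1S\Bigl(j(x)\one\{x=y\}+\frac{a(x)b(y)}\lambda\Bigr)
\]
is a coupling of $q(A,\cdot)$ and $q(B,\cdot)$, where the second term is omitted if $\lambda=0$. Lemma~\ref{L:consequences}(i) gives
\[
\cL H_n(A,B)+\sum_y\frac{b(y)}\lambda\sum_xa(x)\,\Xi(x,y)\ge S\bigl(H_{n+1}(A,B)-H_n(A,B)\bigr).
\]
For fixed $y$ we have $\Xi(x,y)=\varphi(A-x)-\varphi(A)$, where $\varphi:=H_n(\cdot,B-y)-H_n(\cdot,B)$ is bounded by $m/n$ because of \eqref{E:H_step}. Since $a\le Sq(A,\cdot)$, the Cauchy--Schwarz inequality and Lemma~\ref{L:consequences}(ii) bound the inner sum by $Sm/(n\sqrt{|A|-n})$.
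\end{proof}

\begin{proposition}
\label{P:criterion}
Every boundary point satisfies \eqref{E:criterion} for every $m$.
\end{proposition}

\begin{proof}
By \eqref{E:H_level}, the sequence $R_n$ decreases to a limit $R$. In this proof all times are sufficiently large, and all implied constants depend only on $m$.

Put $\ell=\ell(u):=u^{2/3}$. Call $(A,B,u)$ \emph{regular} if $|A|$ and $|B|$ are both within $\ell/2$ of $u$. Write $h(s):=H_{\lfloor s\rfloor}(A,B)$ and, whenever $|A|,|B|\ge u-\ell$, define
\[
\bar H(A,B,u):=\frac1\ell\int_{u-2\ell}^{u-\ell}h(s)\,ds\in[0,1].
\]
Consider a regular triple. By \eqref{E:H_level}, we have $|h(s)-h(s')|=O((|s-s'|+1)/u)$ for $s,s'\in[u-2\ell,u-\ell+1]$. In particular,
\[
D:=h(u-\ell)-h(u-2\ell)=O(u^{-1/3}).
\]
For almost every $u$,
\[
u\,\partial_u\bar H=\frac u\ell\,D+\frac23\bigl(2h(u-2\ell)-h(u-\ell)-\bar H\bigr)=\frac u\ell\,D+O(u^{-1/3}).
\]
In Lemma~\ref{L:drift} we have $S=u+O(\ell)$ and $|A|-\lfloor s\rfloor\ge\ell/2$ throughout the range of integration. Hence
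\[
\begin{split}
\cL\bar H&\ge\frac S\ell\int_{u-2\ell}^{u-\ell}\bigl(h(s+1)-h(s)\bigr)\,ds-O(\ell^{-1/2})\\
&=\frac S\ell\bigl(D+O(1/u)\bigr)-O(u^{-1/3})=\frac u\ell\,D+O(u^{-1/3}).
\end{split}
\]
Thus there is a constant $C$ such that, at regular triples,
\begin{equation}
\label{E:submartingale}
\cL\bar H-u\,\partial_u\bar H\ge-Cu^{-1/3}.
\end{equation}

Let $T>t$. Take $A_T$ and $B_T$ with law $\mu_T$, independent of each other and of $\omega$, and put $A_u:=\Phi_{T,u}(A_T)$ and $B_u:=\Phi_{T,u}(B_T)$. Each of the two size processes has the law of $(N(u))_{u\le T}$. So the probability that $(A_u,B_u,u)$ fails to be regular for some $u\in[t,T]$ is at most
\[
\zeta(t):=2\,\bP\{|N(u)-u|>u^{2/3}/2\text{ for some }u\ge t\}.
\]
This tends to $0$ as $t\to\infty$, by the law of the iterated logarithm.

Given regular initial sizes, the mean of $\bar H(A_T,B_T,T)$ is an average of the numbers $R_n$, and so it is at least $R$. If $(A_t,B_t,t)$ is regular, then \eqref{E:H_upper} gives
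\[
\bar H(A_t,B_t,t)\le\frac{2m}t\,|A_t\setminus B_t|+O(t^{-1/3}).
\]
Apply Dynkin's formula from time $T$ down to time $t$, stopping as soon as regularity fails. The left side of \eqref{E:submartingale} is the drift of $\bar H$ per unit of $-\log u$, and $\int_t^\infty u^{-1/3}\,du/u=3t^{-1/3}$. We obtain
\[
(1-\zeta(t))\,R\le\frac{2m}t\,\bE|A_t\setminus B_t|+\zeta(t)+O(t^{-1/3}).
\]
Let $T\to\infty$, using Theorem~\ref{T:sync}, and then let $t\to\infty$. This gives $R=0$.
\end{proof}

\section{Standardness for distributive lattices}
\label{S:main}

For $k\ge m$, put
\[
\eta_k:=\sup\{H_k(G,G):G\in\JJ,\ |G|\ge k\}.
\]
This is the largest mean intrinsic distance between two independent descents of a single ideal to level $k$.

\begin{theorem}
\label{T:main}
Let $\JJ$ be the lattice of finite ideals of a countably infinite poset in which each element has finitely many predecessors.
\begin{itemize}
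\item[(i)] A central measure on $\JJ$ has a standard tail filtration if and only if it is ergodic, and this holds if and only if it is a boundary point.
\item[(ii)] Suppose that the levels are finite. For every $m$ we have $\eta_k\to0$, and each level $\JJ_n$ with $n\ge k$ is a union of at most $|\JJ_k|$ sets of $\rho_n$-diameter at most $2\eta_k$. In particular, the graph $\JJ$ is standard.
\item[(iii)] Suppose that the levels are finite. For every $m$ and $k\ge m$,
\[
W_k\le W_\infty\le W_k+2\eta_k.
\]
In particular, $W_\infty$ is continuous in the weak topology, and the simplex of central measures is compact with respect to $W_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We noted in Section~\ref{S:background} that standardness implies ergodicity and that ergodic measures are boundary points. Proposition~\ref{P:criterion} and Vershik's criterion complete the proof of (i).

Consider (ii). If $\eta_k$ does not tend to $0$, then there are $\varepsilon>0$, levels $k_j\to\infty$ and ideals $G_j$ with $H_{k_j}(G_j,G_j)\ge\varepsilon$. Since the levels are finite, we may pass to a subsequence along which the descents of $G_j$ to each level converge in law. The limits are consistent, so they are the marginals of a central measure, and this measure is a boundary point. By \eqref{E:H_level}, it satisfies
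\[
R_n=\lim_{j\to\infty}H_n(G_j,G_j)\ge\varepsilon
\]
for all $n\ge m$. This contradicts Proposition~\ref{P:criterion}.

For each $G\in\JJ_n$ there is a $C(G)\in\JJ_k$ with $H_k(G,C(G))\le\eta_k$, because $H_k(G,G)$ is an average of such quantities. If $C(G)=C(G')=C$, then \eqref{E:H_level} and the triangle inequality for $\rho_k$ give
\[
\rho_n(G,G')\le H_k(G,G')\le H_k(G,C)+H_k(C,G')\le2\eta_k.
\]
This proves (ii).

For (iii), let $n\ge k$. Couple chains $X$ and $X'$ with laws $M$ and $M'$ so that $\bE\rho_k(X_k,X_k')=W_k(M,M')$. Let $A$ and $A'$ be fresh, conditionally independent descents of $X_n$ and $X_n'$ to level $k$. Given $X_n$, the ideals $A$ and $X_k$ are independent descents of it, so $\bE\rho_k(A,X_k)\le\eta_k$. The same holds for $A'$ and $X_k'$. Therefore
\[
W_n(M,M')\le\bE\rho_n(X_n,X_n')\le\bE\rho_k(A,A')\le W_k(M,M')+2\eta_k.
\]
So $W_\infty$ is a uniform limit of weakly continuous functions. The simplex is weakly compact, and (iii) follows.
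\end{proof}

\begin{remark}
The distance $W_m(M,M')$ is the total variation distance between $M_m$ and $M_m'$. Thus, when the levels are finite, the pseudometrics $W_\infty$ obtained from the various initial levels $m$ together generate exactly the weak topology.
\end{remark}

\section{Young graphs}
\label{S:Young}

The proof of Theorem~\ref{T:main} gives no rate for $\eta_k$. When $P$ is narrow there is a direct estimate that does not use Theorem~\ref{T:sync}. Let $Q_k$ be the union of the ideals of size $k$, and let $w_k$ be the least number of chains that cover $Q_k$.

\begin{proposition}
\label{P:width}
For $k\ge m$ we have $\eta_k\le2m\sqrt{w_k/k}$.
\end{proposition}

\begin{proof}
We may assume that $w_k$ is finite, and it suffices to consider ideals $G$ with $|G|>k$. Let $A$ and $B$ be independent copies of $\Phi_{|G|,k}(G)$. Their sizes have mean $k$ and variance at most $k$, and their law is associated, by the proof of Lemma~\ref{L:associated}. Let $A^\circ$ and $B^\circ$ be the ideals of size $k$ on the two deletion trajectories. These are independent descents of $G$, and
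\[
\bE|A^\circ\setminus A|+\bE|B\setminus B^\circ|=\bE\bigl||A|-k\bigr|\le\sqrt k.
\]

Partition $Q_k$ into $w_k$ chains. An ideal meets a chain $C$ in an initial segment, so
\[
\bE|(A\setminus B)\cap C|=\bE\bigl(|A\cap C|-|B\cap C|\bigr)_+\le\sqrt{\Var|A\cap C|}.
\]
By association, these variances sum to at most $\Var|A|\le k$. The Cauchy--Schwarz inequality now gives $\bE|A^\circ\setminus B^\circ|\le\sqrt{w_kk}+\sqrt k$, and Lemma~\ref{L:Lipschitz} completes the proof.
\end{proof}

\begin{example}
Let $P=\bN^d$, where $\bN=\{1,2,\ldots\}$ and $d\ge2$, so that $\JJ$ is the $d$-dimensional Young graph. Then $Q_k=\{x:x_1\cdots x_d\le k\}$. Omitting a largest coordinate of a point of $Q_k$ leaves $d-1$ coordinates with product at most $k^{1-1/d}$. There are at most $y(1+\log y)^{d-2}$ tuples in $\bN^{d-1}$ with product at most $y\ge1$. Covering $Q_k$ by lines parallel to the axes, we get $w_k\le d\,k^{1-1/d}(1+\log k)^{d-2}$. Hence
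\[
\eta_k\le2m\sqrt d\;k^{-1/(2d)}(1+\log k)^{(d-2)/2}.
\]
For $d=2$, this bound and the covering argument in Theorem~\ref{T:main}(ii) verify the standardness of the Young graph without Thoma's theorem or the hook length formula.
\end{example}

\begin{remark}
Proposition~\ref{P:width} gives no information for wide posets. For example, $w_k=2^{k-1}$ when $P$ is the complete rooted binary tree.
\end{remark}

\begin{thebibliography}{FKG71}

\bibitem[AB05]{AB05}
D.~J. Aldous and A.~Bandyopadhyay, \emph{A survey of max-type recursive distributional equations}, Ann. Appl. Probab. \textbf{15} (2005), 1047--1110.

\bibitem[BL11]{BL11}
G.~Brightwell and M.~Luczak, \emph{Order-invariant measures on causal sets}, Ann. Appl. Probab. \textbf{21} (2011), 1493--1536.

\bibitem[BL12]{BL12}
G.~Brightwell and M.~Luczak, \emph{Order-invariant measures on fixed causal sets}, Combin. Probab. Comput. \textbf{21} (2012), 330--357.

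\bibitem[ES01]{ES01}
M.~\'Emery and W.~Schachermayer, \emph{On Vershik's standardness criterion and Tsirelson's notion of cosiness}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math., vol.~1755, Springer, 2001, pp.~265--305.

\bibitem[FGS17]{FGS17}
F.~Flandoli, B.~Gess, and M.~Scheutzow, \emph{Synchronization by noise for order-preserving random dynamical systems}, Ann. Probab. \textbf{45} (2017), 1325--1350.

\bibitem[Fis84]{Fis84}
P.~C. Fishburn, \emph{A correlational inequality for linear extensions of a poset}, Order \textbf{1} (1984), 127--137.

\bibitem[FKG71]{FKG71}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem[Fom95]{Fom95}
S.~Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. \textbf{4} (1995), 5--45.

\bibitem[JLR16]{JLR16}
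\'E.~Janvresse, S.~Laurent, and T.~de~la Rue, \emph{Standardness of monotonic Markov filtrations}, Markov Process. Related Fields \textbf{22} (2016), 697--736; arXiv:1501.02166.

\bibitem[LeJ87]{LeJ87}
Y.~Le~Jan, \emph{\'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 111--120.

\bibitem[Lig76]{Lig76}
T.~M. Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. \textbf{4} (1976), 339--356.

\bibitem[PW96]{PW96}
J.~G. Propp and D.~B. Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms \textbf{9} (1996), 223--252.

\bibitem[Sta12]{Sta12}
R.~P. Stanley, \emph{Enumerative combinatorics. Volume 1}, second ed., Cambridge University Press, 2012.

\bibitem[Str65]{Str65}
V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

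\bibitem[Tho64]{Tho64}
E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.

\bibitem[Ver70]{Ver70}
A.~M. Vershik, \emph{Decreasing sequences of measurable partitions and their applications}, Soviet Math. Dokl. \textbf{11} (1970), 1007--1011.

\bibitem[Ver14]{Ver14}
A.~M. Vershik, \emph{The problem of describing central measures on the path spaces of graded graphs}, Funct. Anal. Appl. \textbf{48} (2014), 256--271; arXiv:1408.3291.

\bibitem[Ver15]{Ver15}
A.~M. Vershik, \emph{Equipped graded graphs, projective limits of simplices, and their boundaries}, 2015, arXiv:1503.04447.

\bibitem[Ver17]{Ver17}
A.~M. Vershik, \emph{The theory of filtrations of subalgebras, standardness, and independence}, Russian Math. Surveys \textbf{72} (2017), 257--333.

\end{thebibliography}

\end{document}
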